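\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array,tabularx}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\unif}{\mathrm{unif}}

\title{Uniform Pricing in Search with Nonobligatory Inspection:\\ A Report-by-Report Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller posts fees for reports on independent, identically distributed alternatives. A buyer purchases reports in sequence and then selects an alternative, inspected or not. Zhang, Liu, and Wang proved that a common fee maximizes the seller's revenue. We give a shorter, self-contained proof of their theorem in full generality. It rests on a stronger fact: among any posted fees there is one which, when charged for all reports, earns at least as much from each report separately. The proof therefore compares single terms only. It needs no capping of fees, no stopping thresholds, no backward induction, and no merging of price groups.
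\end{abstract}

\section{Introduction}

A platform that sells reports to a searching buyer must decide whether reports that look alike should cost alike. A single fee is easy to post and leaves only one number to optimize. Unequal fees give the platform more freedom, and it is natural to expect that some of this freedom can be turned into revenue.

Suppose that the values of $n$ alternatives are drawn independently from one prior, and that each report discloses one value. Fees are \emph{static}: they are set before anything is learned. Inspection is \emph{nonobligatory}, so the buyer may end up selecting an alternative about which nothing was bought. Chawla, Christou, Dang, and Huang~\cite{chawla2026} introduced this pricing problem and conjectured that a common fee is optimal. Zhang, Liu, and Wang~\cite{zhang2026} proved the conjecture.

The last report is what separates this problem from classical search. Every earlier report is bought while some other uninspected alternative guarantees the prior mean. Buying the last one gives up that guarantee, so willingness to pay for it is not monotone in the best value seen. It remains true, however, that willingness to pay falls from each report to the next, whatever values are revealed. Our analysis of the buyer uses only this second kind of monotonicity.

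\subsection{Results and approach}

We reprove the uniform-optimality theorem of~\cite{zhang2026}, including attainment of the optimum (Theorem~\ref{thm:uniform}). The prior may have atoms or unbounded support, and fees may be zero or infinite. No outside result on search or pricing is used. The results of~\cite{zhang2026} on heterogeneous priors and adaptive fees are separate theorems and are not treated here.

The proof has two ingredients. First, the buyer's gain from search is the expected partial sum of a nonincreasing sequence, and the best policy keeps exactly the nonnegative terms. With fees sorted upward, revenue from report $j$ is then a function $r_j(p_j)$ of its own fee (Proposition~\ref{prop:demand}). Second, a lower fee that earns at least as much as a higher fee on one report does so on all later reports (Lemma~\ref{lem:ahead}).

To finish, take the first posted fee that matches or beats the posted revenue on all later reports. The second ingredient forces it to do the same on all earlier reports. This gives an index $k$ with
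\begin{equation}
r_j(p_k)\ge r_j(p_j)\qquad\text{for every }j=1,\ldots,n,
\label{eq:termwise}
\end{equation}
and summing shows that the common fee $p_k$ earns at least as much in total. Table~\ref{tab:comparison} compares this argument with that of~\cite{zhang2026}, the only earlier proof we know.

\begin{table}[t]
\centering
\caption{The steps of the two proofs.}
\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
\textbf{Step} & \textbf{Proof in~\cite{zhang2026}} & \textbf{This proof}\\
\midrule
Large fees & Capped, using a Lipschitz bound on continuation utility and backward induction & No reduction needed\\
\addlinespace[3pt]
Search order & Exchanges at each history, with backward induction & One relabeling of the whole policy\\
\addlinespace[3pt]
Stopping & Two thresholds and a case analysis of the best value seen & Keep the nonnegative terms of a nonincreasing sequence\\
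\addlinespace[3pt]
Common fee & Repeated merging of price groups, using an inequality between weighted averages & One choice of index, using an inequality between single terms\\
\addlinespace[3pt]
Attainment & Semicontinuity of revenue, through continuity of both thresholds & Semicontinuity of a tail probability\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Related work}

Weitzman~\cite{weitzman1979} solved the buyer's problem when inspection is obligatory. Doval~\cite{doval2018} allowed selection without inspection and characterized the optimal policy under sufficient conditions. We claim no novelty for the buyer's policy itself. Chawla et al.~\cite{chawla2026} proved uniform optimality for identical priors under obligatory inspection, and obtained an $n/(n-1)$-approximation under nonobligatory inspection.

The closest work is~\cite{zhang2026}, which adapts a price-merging argument from~\cite{chawla2026}. We keep several of its ideas: cheaper reports are bought first, later reports are more sensitive to price, the revenue lost on the last report grows with its fee, and attainment follows from semicontinuity. Our expression~\eqref{eq:terms} is its revenue formula in another form (Appendix~\ref{app:thresholds}). What we add is the domination~\eqref{eq:termwise}, the choice of index that proves it, and the shorter route to the buyer's demand.

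The tools are classical. The stopping argument is an instance of the monotone case of Chow and Robbins~\cite{chow1961}, in the Doob-decomposition form presented by Christensen and Irle~\cite{christensen2017}. Treating each successive purchase as a separate market is the demand-profile method of nonlinear pricing~\cite{wilson1993}. Lemma~\ref{lem:ahead} is a single-crossing condition of the kind studied by Milgrom and Shannon~\cite{milgrom1994}. Its effect resembles the complete pooling found by Guesnerie and Laffont~\cite{guesnerie1984} when a designer's preferred ordering opposes the one that incentives impose.

\medskip
\noindent\textbf{Organization.}\enspace
Section~\ref{sec:model} fixes notation, and Section~\ref{sec:uniform} contains the entire proof. Section~\ref{sec:conclusion} notes two consequences. The appendix, which the proof does not use, recovers the explicit formula for optimal revenue.

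\section{Model and benchmarks}
\label{sec:model}

We use the model of~\cite{zhang2026} with identical priors. There are $n\ge2$ alternatives, whose values $X_1,\ldots,X_n$ are independent copies of a random variable $X\ge0$ with finite mean $\mu$. Knowing only this prior, the seller posts $\mathbf p=(p_1,\ldots,p_n)\in[0,\infty]^n$. The buyer learns $X_i$ by paying $p_i$. A report with an infinite fee cannot be bought, and we use the convention $\infty\cdot0=0$.

A policy buys reports one at a time, as a function of the values seen and possibly of independent randomization. On stopping, the buyer selects one alternative. An inspected alternative is worth its revealed value, and an uninspected one, a \emph{blind choice}, is worth $\mu$. The \emph{stopping payoff} is the largest of these numbers. It is nonnegative, so the option of selecting nothing is redundant.

Utility is the expected stopping payoff minus expected payments. A \emph{best response} is a policy that maximizes utility and, subject to that, expected payments. Its expected payments are the revenue $R(\mathbf p)$. The benchmarks $\OPT_{\st}$ and $\OPT_{\unif}$ are the suprema of $R$ over all fee vectors and over constant fee vectors, respectively. We write $x^+=\max\{x,0\}$.

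\section{Uniform pricing}
\label{sec:uniform}

We first split revenue into one term per report. We then find a posted fee that does at least as well as the whole fee vector on every term.

\begin{theorem}[Optimality of a common fee; {\cite[Theorem~3.1]{zhang2026}}]
\label{thm:uniform}
Let $n\ge2$ values be independent and identically distributed, nonnegative, and of finite mean. For every $\mathbf p\in[0,\infty]^n$ there is a fee $t$ with $R(t,\ldots,t)\ge R(\mathbf p)$. Moreover, some finite common fee earns $\OPT_{\unif}=\OPT_{\st}$.
\end{theorem}

For an illustration, take three alternatives that are uniform on $\{0,54,81\}$, with fees $(6,9,15)$. The buyer always purchases the first report, purchases the second unless the first shows $81$, and never purchases the third. Table~\ref{tab:example} lists what each report would earn if one of the three fees were charged throughout. The lowest and the highest fee both lose revenue on the second report. The middle fee loses on none. We will see that such a fee always exists.

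\begin{table}[ht]
\centering
\caption{Expected revenue from each report for three values uniform on $\{0,54,81\}$. The common fee $9$ matches or beats the posted vector in every column.}
\label{tab:example}
\small
\begin{tabular}{@{}lccc@{}}
\toprule
\textbf{Fees} & \textbf{Report 1} & \textbf{Report 2} & \textbf{Report 3}\\
\midrule
Posted vector $(6,9,15)$ & 6 & 6 & 0\\
\midrule
Common fee $6$ & 6 & 4 & 2\\
Common fee $9$ & 9 & 6 & 3\\
Common fee $15$ & 15 & 5 & 0\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Buyer response and revenue}

After reports $1,\ldots,j$ have been bought, the stopping payoff is
\[
V_j=\max\{\mu,X_1,\ldots,X_j\}\quad(0\le j<n),
\qquad
V_n=\max\{X_1,\ldots,X_n\}.
\]
Define the \emph{one-step gain} of report $j$ by averaging over $X_j$:
\[
W_j=\E[V_j-V_{j-1}\mid X_1,\ldots,X_{j-1}].
\]
The function $\phi(x)=\E[(X-x)^+]$ is nonincreasing. Put $c=\phi(\mu)$, and let $L$ be the event that $X_1,\ldots,X_{n-1}$ are all below $\mu$. The increment $V_j-V_{j-1}$ equals $(X_j-V_{j-1})^+$, except that it may be smaller when $j=n$ and $L$ occurs. Hence
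\begin{equation}
W_j\le\phi(V_{j-1})=\min\{c,\phi(X_1),\ldots,\phi(X_{j-1})\},
\label{eq:gain}
\end{equation}
with equality unless $j=n$ and $L$ occurs. In particular, $c=W_1\ge W_2\ge\cdots\ge W_n$ for every realization of the values. Because the gains fall, the buyer needs to look only one step ahead.

\begin{proposition}[Myopic demand]
\label{prop:demand}
Let $0\le p_1\le\cdots\le p_n\le\infty$. It is a best response to proceed in the order $1,\ldots,n$ and buy report $j$ exactly when $W_j\ge p_j$. Consequently,
\[
R(\mathbf p)=\sum_{j=1}^n r_j(p_j),
\qquad\text{where }\ r_j(t)=t\,\Prb[W_j\ge t].
\]
\end{proposition}

\begin{proof}
Given a utility-maximizing policy, simulate it by answering its $j$th request with report $j$, whichever report it asked for. Each request still returns a fresh draw from the prior, and the stopping payoff depends only on the list of values seen. So the stopping payoff and the number $N$ of purchases keep their distributions. The simulation pays $p_1+\cdots+p_N$, the least that $N$ reports can cost. Since the original policy maximized utility, the expected saving is zero, and the simulation has the same utility and revenue. We may therefore restrict the buyer to the order $1,\ldots,n$.

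The event $\{N\ge j\}$ is decided before $X_j$ is seen. Writing $V_N$ as $\mu$ plus its increments, we find that utility equals
\[
\mu+\sum_{j=1}^n\E\bigl[\mathbf 1\{N\ge j\}\,(V_j-V_{j-1}-p_j)\bigr]
=\mu+\E\Bigl[\,\sum_{j=1}^{N}(W_j-p_j)\Bigr].
\]
The terms $W_j-p_j$ are nonincreasing in $j$. For every realization, the largest $N$ that maximizes the last sum is thus the number $N^*$ of nonnegative terms. The buyer can implement $N^*$, because $W_j$ is known before report $j$ is bought. Any utility-maximizing rule must then also maximize the sum almost surely, so it has $N\le N^*$ and pays no more.
\end{proof}

\subsection{Choosing a fee that loses on no report}

The functions $r_j$ depend only on the prior and on $n$, so they describe common and unequal fees alike. Each further sale requires one more draw to leave the buyer interested, and this is more likely at a lower fee.

\begin{lemma}[A lower fee that is ahead stays ahead]
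\label{lem:ahead}
Let $0\le a\le b\le\infty$ and $1\le i<j\le n$. If $r_i(a)\ge r_i(b)$, then $r_j(a)\ge r_j(b)$.
\end{lemma}

\begin{proof}
If $b>c$, then $r_j(b)=0$ and the claim holds. So let $b\le c$, and for $0\le t\le c$ set
\[
q(t)=\Prb[\phi(X)\ge t],
\qquad
\delta(t)=\Prb[L\text{ and }W_n<t].
\]
The function $q$ is nonincreasing and $\delta$ is nondecreasing. By~\eqref{eq:gain} and independence, the event $\{\phi(V_{m-1})\ge t\}$ has probability $q(t)^{m-1}$, and it contains $L$. It coincides with $\{W_m\ge t\}$ for $m<n$, and outside $L$ for $m=n$. Therefore
\begin{equation}
r_m(t)=t\,q(t)^{m-1}\quad(m<n),
\qquad
r_n(t)=t\,q(t)^{n-1}-t\,\delta(t).
\label{eq:terms}
\end{equation}
As $i<n$, the hypothesis reads $a\,q(a)^{i-1}\ge b\,q(b)^{i-1}$. Multiplying by $q(a)^{j-i}\ge q(b)^{j-i}$ gives $a\,q(a)^{j-1}\ge b\,q(b)^{j-1}$. This is the claim for $j<n$. For $j=n$, use also $a\,\delta(a)\le b\,\delta(b)$.
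\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Label the alternatives so that $p_1\le\cdots\le p_n$. Call an index $k$ \emph{safe} if $r_j(p_k)\ge r_j(p_j)$ for all $j\ge k$. The index $n$ is safe. Let $k$ be the smallest safe index.

Suppose that~\eqref{eq:termwise} fails, and let $i$ be the last index at which it does. Then $i<k$, so $p_i\le p_k$, while $r_i(p_i)>r_i(p_k)$. Lemma~\ref{lem:ahead} and the choice of $i$ give
\[
r_j(p_i)\ge r_j(p_k)\ge r_j(p_j)\qquad\text{for all }j>i.
\]
Thus $i$ is safe, contrary to the choice of $k$. Hence~\eqref{eq:termwise} holds. Summing over $j$ gives $R(p_k,\ldots,p_k)\ge R(\mathbf p)$ by Proposition~\ref{prop:demand}.

Finally, each tail $t\mapsto\Prb[W_j\ge t]$ is nonincreasing and left-continuous, and so upper semicontinuous. The revenue $t\sum_j\Prb[W_j\ge t]$ of a common fee $t$ therefore attains a maximum on $[0,c]$. It vanishes for $t>c$, so this maximum is global.
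\end{proof}

\section{Discussion and conclusion}
\label{sec:conclusion}

Uniform optimality comes from two facts about the order of purchases. Gains fall along every search path, which makes the buyer myopic. A lower fee that is ahead stays ahead, which makes it useless for the seller to charge more for later purchases. Charging less for them is impossible with static fees, since the buyer takes the cheap reports first.

Because~\eqref{eq:termwise} holds term by term, the seller's objective need not be the plain sum. With the buyer responding as in Proposition~\ref{prop:demand}, the same fee $p_k$ weakly improves every nondecreasing function of the $n$ expected payments. This covers a seller who discounts later payments, and a platform whose reports have different owners, none of whom may be left worse off.

The proof also applies when inspection is obligatory. Replace $\mu$ by $0$ in the definitions of $V_j$, $c$, and $L$, and in the utility identity. Then $L$ is empty, $\delta$ vanishes, and we recover the identical-prior result of~\cite{chawla2026}. In both models the relabeling step needs identical priors, so the method does not address the questions on heterogeneous priors left open in~\cite{zhang2026}.

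\appendix
\section{Threshold form of the optimal revenue}
\label{app:thresholds}

This appendix translates~\eqref{eq:terms} into the notation of~\cite{zhang2026}. Assume $c>0$, since otherwise all revenues are zero. The functions $\phi$ and $\psi(x)=\E[(x-X)^+]$ are continuous, have infimum zero, are strictly monotone where positive, and equal $c$ at $\mu$. For $0<t\le c$, there are thus unique numbers $\ell(t)\le\mu\le g(t)$ with $\psi(\ell(t))=\phi(g(t))=t$. In particular, $q(t)=\Prb[X\le g(t)]$.

Let $M=\max_{i<n}X_i$. On $L=\{M<\mu\}$ we have $W_n=\psi(M)$, which is below $t$ exactly when $M<\ell(t)$. Since $\ell(t)\le\mu$, it follows that $\delta(t)=\Prb[X<\ell(t)]^{n-1}$. Theorem~\ref{thm:uniform} and~\eqref{eq:terms} now give the formula of~\cite{zhang2026}:
\[
\OPT_{\st}=\max_{0<t\le c}\ t\Bigl(\,\sum_{j=0}^{n-1}\Prb[X\le g(t)]^{j}-\Prb[X<\ell(t)]^{n-1}\Bigr).
\]

\end{document}
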